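# Exact nonlinear Gaussian beams on elliptic closed geodesics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Albin, Christianson, Marzuola and Thomann constructed approximate solutions of the stationary nonlinear Schrödinger equation, with error $O(h^\infty)$, that concentrate on an elliptic closed geodesic. We construct exact solutions with the same localization, with no symmetry assumption. They stay localized for all time under the Schrödinger flow. On surfaces we also reach the critical amplitude, which was excluded before and which is optimal for the defocusing equation.

## 1. Results

Let $(M,g)$ be a smooth closed manifold of dimension $d=n+1\ge2$. Let $p\geq 2$ be an even integer and $\sigma=\pm1$. We study

$$-\Delta u+\sigma|u|^pu=\lambda u. \tag{1}$$

Let $\Gamma$ be a simple closed geodesic that is nondegenerate elliptic. This means that its linearized Poincaré map has eigenvalues $e^{\pm i\alpha_1},\dots,e^{\pm i\alpha_n}$, with $\alpha_1,\dots,\alpha_n,\pi$ rationally independent. These are the hypotheses of [1], where simplicity is implicit in the use of Fermi coordinates on a tube. We call $\Gamma$ *Diophantine* if, for some $C$,
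$$\operatorname{dist}(\alpha\cdot m,2\pi\mathbb Z)\ge C^{-1}|m|^{-C}\qquad(0\neq m\in\mathbb Z^n).$$
This holds for almost every $\alpha$.

Scale the metric so that $\Gamma$ has length $2\pi$, and let $h^{-1}\in\mathbb N$. Put
$$\Omega_r=\{x:\operatorname{dist}(x,\Gamma)<r\},\qquad s_c=\frac{d-1}4-\frac1p .$$
A family $u_h\in C^\infty(M)$, defined for all small $h$, is a *beam of size $a_h$* if:

1. $\|u_h\|_{H^r}\asymp a_hh^{-r}$ for every $r\ge0$;
2. $\|u_h\|_{C^r(M\setminus\Omega_{h^{1/2-\delta}})}=O(h^\infty)$ for every $r$ and every $\delta>0$.

### Previous results

Thomann [2] constructed approximate solutions of every order for the cubic equation on a surface with a Diophantine geodesic. The best general result I know is [1, Theorem 1.1]. For $s\ge0$ with $s>s_c$, it gives a beam of size $h^s$ solving (1) up to $O(h^\infty)$. By [1, Theorem 1.2], its Schrödinger evolution is $O(h^{(d+1)/4})$ outside the tube up to time $c_0h^{p((d-1)/4-s)}\log(1/h)$.

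Exact solutions are known in other settings:

- with rotational symmetry (Burq's remark in [1]; see also [3]);
- by local bifurcation from localized linear eigenfunctions, as for the whispering gallery modes of [4];
- for the focusing equation along a sequence $\lambda\to-\infty$, where solutions with a soliton profile and small momentum concentrate on curves [5].

These do not cover the present regime, in which $\lambda\to+\infty$ and the beam can resonate with eigenfunctions spread over all of $M$.

### New results

**Theorem 1.** In each of the following cases, and for both signs $\sigma$, there is a beam that solves (1) **exactly**, with real $\lambda_h=h^{-2}+O(h^{-1})$.

- (a) If $d=2$ and $s\ge s_c$, there is one of size $h^s$.
- (b) If $d\ge3$, $s>s_c$ and $\Gamma$ is Diophantine, there is one of size $h^s$.
- (c) If $d\ge3$ and $s>s_c$, there is one of size $h^{s+o(1)}$, with no Diophantine condition.

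The function $e^{-i\lambda_ht}u_h$ solves $i\partial_tu+\Delta u=\sigma|u|^pu$. So these data remain $O(h^\infty)$ outside the tube, with all spatial derivatives, **for all $t\in\mathbb R$**. Part (a) needs no Diophantine condition and includes the endpoint $s=s_c$. For example, it covers quintic beams with $L^2$ norm of order one.

**Theorem 2.** If $\sigma=1$ and $s<s_c$, no beam of size $h^s$ solves (1) with real $\lambda_h$, even up to an $L^2$ error $O(h^\infty)$.

Thus the range in (a) is optimal in the defocusing case. I do not treat non-even $p$, the endpoint for $d\ge3$, or the removal of the $o(1)$ in (c).

### Method and credit

We show that the small eigenvalues of the linearized operator have eigenfunctions with almost no mass in the beam. All these eigenvalues therefore move in the same direction as the amplitude varies, and most amplitudes are nonresonant.

Avoiding resonances by eigenvalue variation is an idea used in [5, 6, 7]. The normal form is that of Guillemin and Zelditch [8]. The iteration in Section 6 is in the tradition of Craig–Wayne and Berti–Bolle [9].

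No result of [1] is used. In particular, [1, §7.1] treats the inverse of one minus the monodromy as bounded off the ground state. Since the numbers $e^{i\alpha\cdot m}$ accumulate at $1$, small divisors do occur, and we handle them explicitly.

## 2. Reduction to a finite-dimensional problem

Write $D=-i\partial$. Differentials of nonlinear maps are real-linear, and their symmetry refers to $\operatorname{Re}\langle\cdot,\cdot\rangle$.

### 2.1. Rescaling

Fermi coordinates identify a tube around $\Gamma$ with a neighbourhood of $\{y=0\}$ in
$$X=(\mathbb R\times\mathbb R^n)/\{(t+2\pi,y)\sim(t,Oy)\},\qquad O\in \mathrm O(n).$$
With $\mathcal K(t)$ the Jacobi curvature operator,
$$g^{00}=1+\langle\mathcal K(t)y,y\rangle+O(|y|^3),\quad g^{0j}=O(|y|^2),\quad g^{jk}=\delta_{jk}+O(|y|^2).$$
Extend the metric from a smaller tube to $X$ so that it equals $dt^2+dy^2$ for large $|y|$. Let $\rho\,dt\,dy$ be its volume form. Let $0\le\chi\le1$ be a radial cutoff supported in the smaller tube and equal to $1$ near $\Gamma$. Define
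$$Uv(t,y)=h^{-n/4}e^{it/h}\chi\rho^{-1/2}v(t,y/\sqrt h).$$

With a real constant $E_0$ fixed below, put
$$A=\tfrac h2(-\Delta-h^{-2})-E_0,\qquad \mathcal N(\psi)=h^{np/4}|\psi|^p\psi .$$
The equation
$$(A-\mu)\psi+\sigma\varepsilon\mathcal N(\psi)=0\tag{2}$$
is equivalent to (1) under
$$u=(2\varepsilon)^{1/p}h^{s_c}\psi,\qquad\lambda=h^{-2}+2(E_0+\mu)/h.\tag{3}$$
So size $h^s$ corresponds to $\varepsilon\asymp h^\kappa$, where $\kappa=p(s-s_c)$.

Let $B^k(X)$ be the space with norm
$$\|v\|_k=\sum_{2l+|\beta|+|\beta'|\le2k}\|z^\beta\partial_z^{\beta'}\partial_t^lv\|_{L^2([0,2\pi]\times\mathbb R^n)},$$
and let $\mathcal S=\bigcap_kB^k$. Put $k_0=d+3$. By the Leibniz rule and Sobolev embedding, $B^k$ is an algebra for $k\ge k_0$, and $\|\langle z\rangle v\|_\infty\le C\|v\|_{k_0}$. Let $\mathfrak A$ be the algebra of differential operators with coefficients smooth in $t$ and polynomial in $z$.

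For $v$ bounded in $\mathcal S$ we have, in $C^\infty(M)$,
$$AUv=U\mathcal Av+O(h^\infty),\qquad \mathcal N(Uv)=U\mathcal N_h(v)+O(h^\infty).$$
Here $\mathcal N_h(v)=\rho(t,\sqrt hz)^{-p/2}|v|^pv$, and $\mathcal A$ is the conjugated and rescaled operator of the extended metric. Taylor expansion gives
$$\mathcal A\sim\mathcal D+\sum_{k\ge1}h^{k/2}A_k,\qquad \mathcal D=D_t+\tfrac12\big(-\Delta_z+\langle\mathcal K(t)z,z\rangle\big)-E_0,$$
with symmetric $A_k\in\mathfrak A$. Each remainder loses a fixed number of orders in the scale $B^k$.

### 2.2. Floquet coordinates

Let $Y=(\mathbb R/2\pi\mathbb Z)_\tau\times\mathbb R^n_\zeta$. Let $\mathsf h_m$ be the normalized Hermite functions, and let $\hat m_i=\frac12(D_{\zeta_i}^2+\zeta_i^2-1)$. For $a=(j,m)\in\mathbb Z\times\mathbb N_0^n$ put
$$e_a=(2\pi)^{-1/2}e^{ij\tau}\mathsf h_m(\zeta).$$
On $B^k(Y)$ we use the equivalent norm $\|f\|_k^2=\sum(1+|j|+|m|)^{2k}|\langle f,e_a\rangle|^2$.

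We construct maps $T_\mu=e^{i\mu(t-\tau(t))}T_0$, from functions on $Y$ to functions on $X$, such that
$$T_\mu^*(\mathcal D-\mu)T_\mu=\mathcal D_0-\mu,\qquad \mathcal D_0=D_\tau+\omega\cdot\hat m,\tag{4}$$
where $1,\omega_1,\dots,\omega_n$ are rationally independent.

**Case $n\ge2$.** Let $\mathcal V(t)$ be the propagator of $\frac12(-\Delta_z+\langle\mathcal K(t)z,z\rangle)$, and let $\mathcal Of=f\circ O$. The metaplectic operator $\mathcal O^{-1}\mathcal V(2\pi)$ quantizes the linearized Poincaré map, which is symplectically conjugate to a product of rotations. Hence
$$\mathcal O^{-1}\mathcal V(2\pi)=e^{-2\pi iE_0}\mathcal Me^{-2\pi i\omega\cdot\hat m}\mathcal M^{-1}$$
for some metaplectic $\mathcal M$ and real $E_0$, with $\omega_i=\pm\alpha_i/2\pi$. Take $\tau=t$ and
$$T_0f(t)=e^{iE_0t}\mathcal V(t)\mathcal Me^{it\omega\cdot\hat m}f(t).$$
This map is unitary and satisfies (4).

**Case $n=1$.** We use the classical lens transform (compare [2, §2]). The Jacobi equation has a complex Floquet solution $r(t)e^{i\omega\tau(t)}$, where $r>0$ is periodic, $\omega>0$ is irrational, and
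$$\tau(t+2\pi)=\tau(t)+2\pi,\qquad\omega\dot\tau=r^{-2},\qquad\ddot r+\mathcal Kr=r^{-3}.$$
Put $E_0=\omega/2$ and
$$T_0f(t,z)=e^{iE_0(t-\tau)}r^{-1/2}e^{i\dot rz^2/(2r)}f(\tau(t),z/r).$$
Direct computation gives $(\mathcal D-\mu)T_\mu=T_\mu\dot\tau(\mathcal D_0-\mu)$ and $T_\mu^*T_\mu=\dot\tau^{-1}$. This proves (4). If $O=-1$, we twist $Y$ in the same way as $X$. Then $j\in\mathbb Z+m/2$, Fourier series in $\tau$ have period $4\pi$, and nothing else changes.

In both cases, conjugation by $T_\mu$ sends $z$ and $D_z$ to linear combinations of $\zeta$ and $D_\zeta$. It sends $D_t$ to $\dot\tau D_\tau$ plus an operator of degree at most two in $(\zeta,D_\zeta)$. So $T_\mu$ and $T_\mu^*$ are isomorphisms on every $B^k$, and $T_\mu^*\mathfrak AT_\mu\subset\mathfrak A$.

The eigenvalue of $\mathcal D_0$ on $e_a$ is $\nu_a=j+\omega\cdot m$, which vanishes only for $a=0$. Thus the $L^2$ kernel of $\mathcal D$ is spanned by the unit vector $v_0=T_0e_0$. Throughout,
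$$c=\int_X|v_0|^{p+2}>0 .$$

### 2.3. Normal form

Let $\mathbf b,\mathbf b^*$ be the annihilation and creation operators. Every element of $\mathfrak A$ on $Y$ is a finite sum of terms $\varphi(\tau)(\mathbf b^*)^\beta\mathbf b^{\beta'}D_\tau^l$. Commuting with $\mathcal D_0$ replaces $\varphi$ by $(D_\tau+\omega\cdot(\beta-\beta'))\varphi$. This operation is invertible on smooth functions if $\beta\ne\beta'$. If $\beta=\beta'$, its range consists of the functions of mean zero.

Consequently every symmetric element of $\mathfrak A$ is the sum of a real polynomial in $(D_\tau,\hat m)$ and a term $i[\mathcal D_0,S]$ with $S\in\mathfrak A$ symmetric.

Fix a large integer $J$. Conjugate $T_\mu^*(\mathcal A-\mu)T_\mu$ successively by formal series $\exp(-ih^{k/2}S_k)$ to remove the commutator terms, and truncate. For $|\mu|\le1$ we obtain
$$G=T_\mu\Big(1+\sum_{k=1}^{2J}h^{k/2}G_k\Big),\qquad Z=\mathcal D_0-\mu+\sum_{k=1}^{2J}h^{k/2}z_k(D_\tau,\hat m),$$
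with $G_k\in\mathfrak A$ and real polynomials $z_k$, such that
$$G^*(\mathcal A-\mu)G=Z+O(h^J)\quad\text{on }\mathcal S.\tag{5}$$
The $G_k$ and $z_k$ are polynomial in $\mu$, and independent of $\mu$ if $n\ge2$. By a finite Neumann series, $G^*$ is invertible on $\mathcal S$ modulo $O(h^J)$. Write $Ze_a=Z_ae_a$.

Put
$$F(f)=G^*\mathcal N_h(Gf),\qquad F_0(f)=T_\mu^*\big(|T_\mu f|^pT_\mu f\big).$$
The map $F_0$ does not depend on $\mu$. The differentials of $F$ and $F_0$ are symmetric, and $\langle F(f),f\rangle$ is real. Let $\Phi$ and $\Phi_0$ be the associated symmetric real $(p+1)$-linear maps.

Let $P_N$ be the orthogonal projection onto
$$\mathcal E_N=\operatorname{span}\{e_a:|j|\le N,\ |m|\le N^2\}.$$
Take $h^{-\theta/2}\le R\le h^{-\theta}$, where $0<\theta\le10^{-3}$ is small depending on $J$.

Each of $Z-\mathcal D_0+\mu$, $G-T_\mu$ and $\Phi-\Phi_0$ is $O(h^{1/2})$, with a loss of finitely many orders depending only on $J$. On $\mathcal E_R$ each lost order costs $O(R^2)$. Therefore, for $f,f_i\in\mathcal E_R$, $l\le2$, $k\ge0$ and $h\le h_0(J,k)$,
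$$\begin{gathered}\|\partial_\mu^l(Z-\mathcal D_0+\mu)f\|_k+\|\partial_\mu^l(G-T_\mu)f\|_k\le h^{1/4}\|f\|_k,\\ \|\partial_\mu^l(\Phi-\Phi_0)(f_0,\dots,f_p)\|_k\le h^{1/4}\prod\|f_i\|_k.\end{gathered}\tag{6}$$
The bounds in (6) do not depend on $J$; only the threshold for $h$ does. From now on, "small $h$" may depend on all fixed parameters.

### 2.4. Branches

By (6), $Z_0$ vanishes at some $\mu_0=O(h^{1/4})$. Set
$$\mu=\mu_0+\sigma c\varepsilon.$$
Then, for $e_a\in\mathcal E_R$,
$$\partial_\varepsilon(\sigma Z_a)=-c+O(h^{1/4}),\qquad\sigma Z_0/\varepsilon=-c+O(h^{1/4}).\tag{7}$$

Let $\Pi f=i\operatorname{Im}\langle f,e_0\rangle e_0$. For $N\le R$ consider the Galerkin equation
$$\sigma Zf+\varepsilon\big(P_NF(f)+\Pi f\big)=0,\qquad f\in\mathcal E_N.\tag{$\mathrm G_N$}$$
Its linearization is $L_N(f)=\sigma Z+\varepsilon(P_NdF(f)+\Pi)$.

The term $\Pi$ only fixes the phase. Indeed, pairing $(\mathrm G_N)$ with $f$ and taking imaginary parts gives $\operatorname{Im}\langle f,e_0\rangle\operatorname{Re}\langle f,e_0\rangle=0$. So $\Pi f=0$ for solutions near $e_0$.

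With $W_0=dF_0(e_0)$ we have, for $\beta\in\mathbb C$,
$$\langle(W_0+\Pi-c)(\beta e_0),e_0\rangle=pc\operatorname{Re}\beta+i\operatorname{Im}\beta.\tag{8}$$

An *$\eta$-branch* on a finite union of intervals $I$ is a $C^1$ family $f=f_\varepsilon$, $\varepsilon\in I$, of solutions of $(\mathrm G_R)$ that is uniformly bounded in $\mathcal S$ as $h\to0$ and satisfies
$$\|f-e_0\|_{k_0}+\|\varepsilon\partial_\varepsilon f\|_{k_0}\le\eta.$$
For such a branch, $v=Gf$ is bounded in $\mathcal S$, and
$$\|v-v_0\|_{k_0}+\|\varepsilon\partial_\varepsilon v\|_{k_0}\le C(\eta+\varepsilon+h^{1/4}).\tag{9}$$
Moreover $(1-P_R)F(f)=O(h^\infty)$ in $\mathcal S$. By (5) and the approximate invertibility of $G^*$, the function $\psi=Uv$ solves (2) up to $O(h^J)$ in every semiclassical Sobolev space $H^r_h(M)$.

## 3. Three tools

**Lemma 3 (compactness).** Let $v_i$ be bounded in $L^2(X)$. Then $v_i\to0$ in $L^2_{\rm loc}$ in each of the following cases.

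- (a) $(\Delta_z-2D_t)v_i$ is bounded in $L^2_{\rm loc}$, and $v_i\rightharpoonup0$.
- (b) $h=h_i\to0$, both $(\Delta_z+h^{-1}-hD_t^2)v_i$ and $hD_tv_i$ are bounded in $L^2_{\rm loc}$, and $e^{\pm it/h}v_i\rightharpoonup0$.

*Proof.* Agmon's high-energy estimate [10] states that, for compactly supported $f\in H^2(\mathbb R^n)$ and $E\ge1$,
$$\|\langle z\rangle^{-3/4}f\|\le C|E|^{-1/2}\|\langle z\rangle^{3/4}(\Delta+E)f\|.$$
For $E\le-1$ the same inequality is trivial. Apply it to a general $f$ cut off smoothly to $|z|\le\Lambda'/2$. Bound the gradient in the commutator by the interior estimate $\|\nabla f\|\lesssim|E|^{1/2}\|f\|+|E|^{-1/2}\|(\Delta+E)f\|$. For $\Lambda'\ge4\Lambda\ge4$ and $|E|\ge1$, this gives
$$\|f\|_{L^2(|z|<\Lambda)}\le C_\Lambda\Lambda'^{-1/4}\|f\|_{L^2(|z|<\Lambda')}+C_{\Lambda'}|E|^{-1/2}\|(\Delta+E)f\|_{L^2(|z|<\Lambda')}.\tag{10}$$

Lift $v_i$ to $\mathbb R\times\mathbb R^n$ and multiply it by a compactly supported cutoff in $t$ equal to $1$ on $[0,2\pi]$. The hypotheses persist. Take the Fourier transform in $t$, with dual variable $\xi$. The operator becomes $\Delta_z+E(\xi)$, where $E=-2\xi$ in case (a) and $E=h^{-1}-h\xi^2$ in case (b). If $\varrho(\xi)$ is the distance to the zero set of $E$, then $\varrho\le|E|\le\varrho(2+\varrho)$.

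By (10) and Plancherel, the part of $v_i$ with $\varrho>b\geq1$ has norm at most $C_\Lambda\Lambda'^{-1/4}+C_{\Lambda'}b^{-1/2}$ on $\{|z|<\Lambda\}$. This is arbitrarily small if we choose $\Lambda'$ and then $b$ large.

The part with $\varrho\le b$ consists of one or two pieces. After removal of the factor $e^{\pm it/h}$ in case (b), each piece has bounded $t$-frequency and tends weakly to zero. By elliptic regularity in $z$, each is bounded in $H^1_{\rm loc}$. Rellich's theorem finishes the proof. ∎

The differential of $v\mapsto|v|^pv$ at $v_0$ acts pointwise, with coefficients that decay in $z$. So (4) and Lemma 3(a) show that
$$W_0\langle\mathcal D_0\rangle^{-1}\text{ and its adjoint }\langle\mathcal D_0\rangle^{-1}W_0\text{ are compact on }L^2(Y).\tag{11}$$

**Lemma 4 (eigenvalue crossing).** Let $L(\varepsilon)$, for $\varepsilon$ in an interval, be semibounded self-adjoint operators with compact resolvent on a real Hilbert space. Assume that they differ from a fixed operator by a norm-$C^1$ family of bounded operators. Suppose that:

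- at most $q$ of the ordered eigenvalues ever enter $[-b,b]$;
- $\langle\partial_\varepsilon L\,w,w\rangle\le-c/2$ for every unit eigenvector $w$ with eigenvalue in $[-b,b]$.

Then, for $0<b'<b$, the set where $L(\varepsilon)$ has an eigenvalue in $(-b',b')$ is a union of at most $q$ intervals, each of length at most $4b'/c$.

*Proof.* Ordered eigenvalues are locally Lipschitz by min–max. At a point of differentiability, the derivative equals $\langle\partial_\varepsilon L\,w,w\rangle$ for some corresponding unit eigenvector. So each eigenvalue crosses $(-b,b)$ at most once, with speed at least $c/2$. ∎

The third tool is the usual quantitative inverse function theorem.

**(IF)** Suppose $\|d\mathcal H(f_*)^{-1}\|\le B$, and $\|d^2\mathcal H\|\le C$ on the unit ball around $f_*$, where $B,C\ge1$. If $\|\mathcal H(f_*)\|<(4CB^2)^{-1}$, then $\mathcal H$ has exactly one zero $f$ within distance $(2CB)^{-1}$ of $f_*$. It satisfies $\|f-f_*\|\le2B\|\mathcal H(f_*)\|$ and $\|d\mathcal H(f)^{-1}\|\le2B$. It depends smoothly on parameters if $\mathcal H$ and $f_*$ do.

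## 4. From a branch to exact solutions

For $\psi=Uv$ with $v\in\mathcal S$, put $\phi=Uv_0$ and
$$W=d\mathcal N(\psi),\qquad\Pi_Mw=i\operatorname{Im}\langle w,\phi\rangle\phi,\qquad\mathcal L=\sigma(A-\mu)+\varepsilon(W+\Pi_M).$$

**Lemma 5.** There is $\eta_1>0$ with the following property. Suppose $h$, $\varepsilon$, $|\mu|$ and $\|v-v_0\|_{k_0}$ are at most $\eta_1$. Suppose $\|w\|_{L^2}=1$, and both $\mathcal Lw$ and the left side of (2) have $L^2$ norm at most $\eta_1\varepsilon$. Then $\|Ww\|+\|\Pi_Mw\|\le c/4$.

*Proof.* Take a sequence satisfying the hypotheses with $\eta_1\to0$. It suffices to show that $Ww\to0$ and $\Pi_Mw\to0$ along a subsequence.

*Step 1: the shape of $w$ in the tube.* We have the pointwise bound
$$|Ww|\le C\chi\langle y/\sqrt h\rangle^{-1}|w|.\tag{12}$$
In particular $Aw\to0$, so $w$ is bounded in $H^2_h$. Put $\tilde w(t,z)=h^{n/4}(\chi\rho^{1/2}w)(t,\sqrt hz)$, so that $U^*w=e^{-it/h}\tilde w$.

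For bounded $z$, the metric is flat up to $O(h)$ and its first derivatives are $O(\sqrt h)$. Hence $(\Delta_z+h^{-1}-hD_t^2)\tilde w$ and $hD_t\tilde w$ are bounded in $L^2_{\rm loc}$.

For $\varphi\in\mathcal S$,
$$\langle U^*w,\mathcal D\varphi\rangle=\langle Aw,U\varphi\rangle+o(1)\to0.$$
The same holds for $\bar w$, because $A$ is real. So the weak limits lie in $\ker\mathcal D$. Along a subsequence, $U^*w\rightharpoonup\beta_+v_0$ and $U^*\bar w\rightharpoonup\beta_-v_0$. Lemma 3(b) and the Riemann–Lebesgue lemma now give
$$\tilde w-\beta_+e^{it/h}v_0-\overline{\beta_-e^{it/h}v_0}\to0\quad\text{in }L^2_{\rm loc}.\tag{13}$$

*Step 2: $\beta_\pm=0$.* Write $W=V+W_1$, where
$$V=h^{np/4}|\psi|^p,\qquad W_1w=ph^{np/4}|\psi|^{p-2}\psi\operatorname{Re}(\bar\psi w).$$
The self-adjoint operator $\sigma(A-\mu)+\varepsilon V$ has real coefficients. It therefore sends both $\psi$ and $\bar\psi$ to $o(\varepsilon)$. Pairing $\mathcal Lw=o(\varepsilon)$ with these two functions shows that $\langle(W_1+\Pi_M)w,\psi\rangle$ and $\langle(W_1+\Pi_M)w,\bar\psi\rangle$ tend to zero.

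We can also compute these limits from (13). The terms containing $e^{\pm2it/h}$ or $e^{4it/h}$ vanish in the limit, which leaves
$$\langle(W_1+\Pi_M)w,\psi\rangle\to pc\operatorname{Re}\beta_++i\operatorname{Im}\beta_+,\qquad\langle(W_1+\Pi_M)w,\bar\psi\rangle\to\tfrac{pc}2\overline{\beta_-}.$$
Hence $\beta_\pm=0$. Then $\Pi_Mw\to0$, and $Ww\to0$ by (12) and (13). ∎

**Proposition 6.** There is $\eta_0>0$, independent of $J$, with the following property. Put $q_0=d+\kappa+3$ and let $J>2q_0+pd$. Let $h$ be small and $h^{\kappa+1}\le\varepsilon_1\le\eta_0$. Suppose $I\subset[\varepsilon_1,2\varepsilon_1]$ is a union of at most $h^{-1}$ intervals carrying an $\eta_0$-branch $f$.

Then, for all $\varepsilon\in I$ outside a set of measure $O(h\varepsilon_1)$, equation (2) has a smooth exact solution $UGf+w$, with $\|w\|_{H_h^r}=O(h^{J-q_0})$ for every $r$.

*Proof.* Let $\psi=UGf$. Along the branch,
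$$\partial_\varepsilon\mathcal L=-c+W+\Pi_M+\varepsilon\partial_\varepsilon W.$$
If $\eta_0$ is small, then (9) gives $\|\varepsilon\partial_\varepsilon W\|\le c/4$, and Lemma 5 applies. So $\langle\partial_\varepsilon\mathcal L\,w,w\rangle\le-c/2$, in the real inner product, for unit eigenvectors with eigenvalue of modulus at most $\eta_1\varepsilon_1$.

By min–max and Weyl's bound, only $O(h^{-d})$ ordered eigenvalues can enter this range. Apply Lemma 4 with $b'=\varepsilon_1h^{d+2}$ on each interval of $I$. Outside a set of measure $O(h\varepsilon_1)$ we get $\|\mathcal L^{-1}\|_{L^2\to L^2}\le h^{-q_0}$.

The coefficients of $W$ are bounded together with all their derivatives $(h\partial)^\beta$. Elliptic regularity therefore gives $\|\mathcal L^{-1}\|_{H^r_h\to H^{r+2}_h}\le C_rh^{-q_0}$.

For $r>d/2$, apply (IF) at $w=0$ to the map $H_h^{r+2}\to H_h^r$ given by
$$w\mapsto\sigma(A-\mu)(\psi+w)+\varepsilon\mathcal N(\psi+w)+\varepsilon\Pi_Mw.$$
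Its value at $0$ is $O(h^J)$. Its second differential is $O(h^{-pd/2})$, since $\|w_1w_2\|_{H^r_h}\lesssim h^{-d/2}\|w_1\|_{H^r_h}\|w_2\|_{H^r_h}$. We obtain a zero $w=O(h^{J-q_0})$. It is smooth by elliptic regularity. By uniqueness, the same $w$ satisfies the bound for each $r$ once $h$ is small.

Finally, pair the equation with $\psi+w$ and take imaginary parts. This gives $\operatorname{Im}\langle w,\phi\rangle\operatorname{Re}\langle\phi,\psi+w\rangle=0$. The second factor is close to $1$, so $\Pi_Mw=0$ and (2) holds. ∎

It remains to construct branches.

## 5. Branches in a spectral gap

**Lemma 7.** Fix $k\ge k_0$ and $\eta>0$. There is $\varepsilon_*>0$, independent of $J$, such that the following holds for small $h$ and $1\le N\le R$. Let $I\subset(0,\varepsilon_*]$ be an interval on which
$$|Z_a|\ge c\varepsilon/2\quad\text{for all }e_a\in\mathcal E_N.\tag{14}$$
Then $(\mathrm G_N)$ has a smooth family of solutions on $I$ with
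$$\|f-e_0\|_k+\|\varepsilon\partial_\varepsilon f\|_k\le\eta,\qquad\|\varepsilon L_N(f)^{-1}\|_{B^k\to B^k}\le C_k.$$
The solution is unique in a fixed $B^{k_0}$-neighbourhood of $e_0$.

*Proof.* Put $\mathcal R=\sigma\varepsilon Z^{-1}P_N$. The equation reads
$$\mathcal H(f):=f+\mathcal R(F(f)+\Pi f)=0.$$
Consider any sequence with $h,\varepsilon\to0$ along which (6) and (14) hold. Both $N$ and $J$ may vary.

The diagonal operators $\mathcal R\langle\mathcal D_0\rangle$ are uniformly bounded. They converge strongly to $-c^{-1}P_0$, by (7) and because $Z_a\to\nu_a\ne0$ for each fixed $a\ne0$. By (11), $(\mathcal R+c^{-1}P_0)W_0\to0$ in operator norm on $L^2$. These operators are bounded on $B^{2k}$, so by interpolation they tend to zero on $B^k$.

Using (6) we obtain, on $\mathcal E_N$ with the $B^k$ norm,
$$\mathcal H(e_0)\to e_0-c^{-1}P_0F_0(e_0)=0,\qquad d\mathcal H(e_0)=1-c^{-1}P_0(W_0+\Pi)+o(1).$$
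The limiting operator is triangular with respect to $\mathbb Ce_0\oplus e_0^\perp$, and it is invertible by (8). Also $d^2\mathcal H$ is bounded near $e_0$. So (IF) gives a locally unique solution $f\to e_0$, and $\varepsilon L_N(f)^{-1}=d\mathcal H(f)^{-1}\mathcal R$ is bounded.

By (7), $\varepsilon\partial_\varepsilon\mathcal R=\mathcal R+c\mathcal R^2+o(1)$. This is bounded and tends strongly to zero. Since $F(f)+\Pi f\to F_0(e_0)$ and $\varepsilon(\partial_\varepsilon F)(f)\to0$, we get $\varepsilon(\partial_\varepsilon\mathcal H)(f)\to0$. Implicit differentiation gives $\varepsilon\partial_\varepsilon f\to0$. ∎

**Proposition 8.** Let $n\ge2$, $\kappa>0$ and $\eta>0$. If $\theta$ and $h$ are small, there is $\varepsilon_1\in[h^{\kappa+1/J},h^\kappa]$ such that $[\varepsilon_1,2\varepsilon_1]$ carries an $\eta$-branch. If $\Gamma$ is Diophantine, we may take $\varepsilon_1=h^\kappa$.

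*Proof.* Since $\varepsilon\to0$ with $h$, Lemma 7 applies for every $k$. So it suffices to verify (14) with $N=R$. Here $Z_a=y_a-\sigma c\varepsilon$, where $y_a$ does not depend on $\varepsilon$, $y_0=0$, and $y_a=\nu_a+O(h^{1/4})$.

In the Diophantine case, $|\nu_a|\ge C^{-1}R^{-C}\gg h^{1/4}+h^\kappa$ for $a\ne0$, provided $\theta$ is small. This gives (14).

In general, $y_a$ is a real polynomial in $a$ whose degree is bounded in terms of $J$. So it is a real linear form evaluated at a vector of monomials in $\mathbb Z^q$, where $q=q(J)$. The entries of this vector are at most $R^{C_J}$ in modulus.

By Cramer's rule, any $q+1$ such vectors satisfy a nontrivial integer relation with coefficients at most $R^{C_J'}$. Suppose $|y_{a_0}|>\dots>|y_{a_q}|>0$, and consider the first nonzero coefficient in the relation. It shows that $|y_{a_i}|\le B|y_{a_{i+1}}|$ for some $i<q$, where $B=qR^{C'_J}$.

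Put $x_i=h^\kappa(10B)^{-i}$ for $0\le i\le q$. Points in consecutive intervals $[cx_i/2,4cx_i]$ have ratio greater than $B$. So one of these intervals contains no $|y_a|$. Take $\varepsilon_1$ to be the corresponding $x_i$. Then (14) holds on $[\varepsilon_1,2\varepsilon_1]$, and $\varepsilon_1\ge h^{\kappa+1/J}$ if $\theta$ is small. ∎

## 6. Branches on surfaces

In this section $n=1$. Now $\varepsilon$ need not tend to zero, and (14) may fail. Put $\gamma=1/100$ and $|f|_S=\|\langle D_\tau\rangle^Sf\|_0$. Let $Q_b$ be the projection onto the $\tau$-frequencies $|j|>b$.

The lens transform is local, and $F_0(f)=\dot\tau^{-1}r^{-p/2}|f|^pf$. The difference $F-F_0$ is a finite sum of products of derivatives of $f$ and $\bar f$. The coefficients of these products, and all their $\tau$-derivatives, are $O(h^{1/2}\langle\zeta\rangle^{C_J})$.

Truncate the Fourier series of all coefficients at frequency $\ell\geq1$, and absorb powers of $R$ as in (6). If $f_i\in\mathcal E_R$ has frequencies $|j|\le b_i$, this gives, for every $q$ and small $h$,
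$$\|Q_{b_0+\dots+b_p+\ell}\,\Phi(f_0,\dots,f_p)\|_0\le C_q\ell^{-q}\prod\|f_i\|_{k_0},\tag{15}$$
with $C_q$ independent of $J$.

The next lemma shows that a thin nonresonant layer at the edge of the truncation makes the truncation error much smaller than regularity alone would predict.

**Lemma 9.** Let $N\le R$ be large and $\varepsilon$ small, with thresholds independent of $S$ and $J$. Let $f$ solve $(\mathrm G_N)$, with $\|f\|_{k_0}\le2$ and $|f|_S\le\Theta$ for an integer $S\ge k_0$. Suppose that
$$|Z_a|\ge\varepsilon N^{-4\gamma}\quad\text{whenever }e_a\in\mathcal E_N\text{ and }|j|\ge N-N^{2\gamma}.\tag{16}$$
Then, for small $h$,
$$\|(1-P_N)F(f)\|_0\le C(S,\Theta)\,N^{(1+\gamma)(k_0-S)}.$$

*Proof.* *Step 1: regularity in $m$.* If $\omega m\ge2|j|+4$, then $|Z_a|\gtrsim1+|j|+m$. For all other $a$ we have $m\lesssim\langle j\rangle$. So the equation gives
$$\|f\|_k\le C_k\big(|f|_k+\|f\|_{k-1}^{p+1}\big)\qquad(k>k_0).$$
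Hence $\|f\|_S\le C(S,\Theta)$. In particular, the part of $F(f)$ with $m>N^2$ is $O(N^{-2S})$. It remains to bound $Q_NF(f)$.

*Step 2: a contraction estimate.* Put $\ell=N^\gamma$, $f^\sharp=Q_\ell f$ and $f^\flat=f-f^\sharp$. We claim that, for $N-N^{2\gamma}\le b\le N$,
$$\|dF(f^\flat)\,\varepsilon Z^{-1}P_NQ_b\|_{L^2\to L^2}\le\tfrac12.\tag{17}$$
By (6) and (16), replacing $F$ by $F_0$ costs $O(h^{1/4}N^{4\gamma})$, which is small. Also $|dF_0(f^\flat)w|\le C\langle\zeta\rangle^{-1}|w|$ pointwise. The modes with $|\nu_a|\ge\omega/2$ therefore contribute $O(\varepsilon)$.

For each $j$ there is at most one $m$ with $|\nu_a|<\omega/2$, and $m\gtrsim N$ when $|j|>b$. Let $w$ be a combination of these modes. Parseval's identity in $\tau$ and the classical bound $\|\mathsf h_m\|_\infty\le Cm^{-1/12}$ [11] give
$$\sup_\zeta\int|w|^2\,d\tau\le CN^{-1/6}\|w\|_0^2.$$
So these modes contribute $O(N^{4\gamma-1/12})$. This proves (17).

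*Step 3: iteration across the layer.* Put $y(b)=\|Q_bF(f)\|_0$ and $b'=b+(p+1)\ell$. Expand $Q_{b'}F(f^\flat+f^\sharp)$ by multilinearity.

- The term with no factor $f^\sharp$ is $O(N^{-\infty})$ by (15).
- In a term with at least two factors $f^\sharp$, split each of them at $|j|=N/(4p+4)$. If all pieces are low, (15) gives $O(N^{-\infty})$. Otherwise one factor is $O(N^{k_0-S})$ in $B^{k_0}$ and another is $O(\ell^{k_0-S})$.
- The remaining term is $Q_{b'}dF(f^\flat)f^\sharp$. By (15), we may replace $f^\sharp$ by $Q_bf$, with error $O(\ell^{-\infty})$. The equation gives $Q_bf=-\sigma\varepsilon Z^{-1}P_NQ_bF(f)$. So the result has norm at most $y(b)/2$, by (17).

Thus
$$y(b')\le\tfrac12y(b)+C(S,\Theta)(N\ell)^{k_0-S}.$$
Iterate this $\lfloor N^\gamma/(p+1)\rfloor$ times, starting from $b=N-N^{2\gamma}$. Since $y$ is bounded and nonincreasing,
$$y(N)\le C2^{-N^\gamma/(p+1)}+C(S,\Theta)N^{(1+\gamma)(k_0-S)}.\qquad∎$$

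**Lemma 10.** There is $\eta_2>0$, independent of $J$, such that the following holds for small $h$ and $N\le R$. Let $f,w\in\mathcal E_N$ with $\|w\|_0=1$. If $\varepsilon\le\eta_2$, $\|f-e_0\|_{k_0}\le\eta_2$ and $\|L_N(f)w\|_0\le\eta_2\varepsilon$, then $\|dF(f)w\|_0+\|\Pi w\|_0\le c/4$.

*Proof.* Take a sequence with $\eta_2,h\to0$ along which (6) holds. Then $\mathcal D_0w\to0$, so a subsequence of $w$ converges weakly to some $\beta e_0$. By (6) and (11), $dF(f)w\to W_0(\beta e_0)$ strongly. By (7) and (8), the $e_0$-component of $\varepsilon^{-1}L_N(f)w$ tends to $pc\operatorname{Re}\beta+i\operatorname{Im}\beta$. So $\beta=0$, and both $dF(f)w$ and $\Pi w$ tend to zero. ∎

**Proposition 11.** For every $\eta>0$ there is $\varepsilon_*>0$, independent of $J$, with the following property. For $0<\varepsilon_1\le\varepsilon_*$, small $h$ and a suitable $R\in[h^{-\theta/2},h^{-\theta}]$, there is an $\eta$-branch on a set $I\subset[\varepsilon_1,2\varepsilon_1]$. This set is a union of at most $h^{-1}$ intervals, and $|I|\ge(1-\eta)\varepsilon_1$.

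*Proof.* We may assume $\eta$ is small. Put
$$K=1002+2k_0,\qquad\varsigma=\frac{1+\gamma}{1+\gamma/2}\in(1,2).$$
Choose an integer $S_0\ge4K+3$ with $(\varsigma-1)S_0\ge K+4k_0+2$. Then choose $N_0$ large, and then $\varepsilon_*$ small. Let $N_{i+1}=N_i^{1+\gamma/2}$, and let $R$ be the last $N_i$ not exceeding $h^{-\theta}$.

We use the variable $x=\varepsilon/\varepsilon_1\in[1,2]$ and denote $\partial_x$ by a prime. We construct decreasing sets $I_i\subset[1,2]$, each a union of at most $N_i^{1000}$ intervals, and smooth solutions $f_i$ of $(\mathrm G_{N_i})$ on $I_i$, such that
$$\|f_i''\|_{k_0}\le N_i^{4K},\qquad\|f_i-f_{i-1}\|_{k_0}\le N_i^{-S_0-1},\qquad\|f_i'-f_{i-1}'\|_{k_0}\le N_i^{-1}.\tag{18}$$
The last two bounds are required only for $i\ge1$.

Divide the Galerkin equation by $\varepsilon_1$. Its $x$-derivative and all its second derivatives in $(x,f)$ are then bounded near $e_0$ in $B^{k_0}$. Differentiating twice shows that the first bound in (18) follows from
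$$\|\varepsilon_1L_{N_i}(f_i)^{-1}\|_{B^{k_0}\to B^{k_0}}\le 2N_i^K.\tag{19}$$

*Start.* Condition (14) holds on the fixed space $\mathcal E_{N_0}$ when $\varepsilon_*$ and $h$ are small. Lemma 7 gives $f_0$ on $I_0=[1,2]$, satisfying (19) and
$$\|f_0-e_0\|_{S_0}+\|\varepsilon\partial_\varepsilon f_0\|_{S_0}\le\eta/2.$$
As long as (18) holds, summing the increments gives
$$\|f_i-e_0\|_{k_0}+\|\varepsilon\partial_\varepsilon f_i\|_{k_0}\le\eta,\qquad|f_i|_{S_0}\le3.\tag{20}$$

*Removing parameters.* Write $N=N_i$ and $N_+=N_{i+1}$. We obtain $I_{i+1}$ by removing three sets from $I_i$.

1. Remove the $x$ for which (16) fails. Only modes with $|\nu_a|<\omega/2$ can violate it, and the layer contains $O(N^{2\gamma})$ of them. By (7), each excludes an interval of length $O(N^{-4\gamma})$.
2. Remove the $x$ for which $L_{N_+}(f_i)$ has an eigenvalue of modulus less than $\varepsilon_1N_+^{-1001}$. By (6), (7) and (20),
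$$\partial_\varepsilon[L_{N_+}(f_i)]=-c+P_{N_+}dF(f_i)+\Pi+O(\eta+h^{1/4}).$$
So Lemmas 10 and 4 apply. Since $\dim\mathcal E_{N_+}=O(N_+^3)$, each interval of $I_i$ loses $O(N_+^3)$ intervals of length $O(N_+^{-1001})$.
3. Remove the remaining components of length less than $N_+^{-1001}$.

After the first two removals there are at most $N^{1000}N_+^4\le N_+^{1000}$ components. The total measure removed is $O(N^{-2\gamma})$. Its sum over $i$ is less than $\eta$ if $N_0$ is large.

*Solving.* On $I_{i+1}$ we have $\|\varepsilon_1L_{N_+}(f_i)^{-1}\|_{B^{k_0}\to B^{k_0}}\le N_+^K$. The error of $f_i$ in the divided equation at scale $N_+$ is $x(P_{N_+}-P_N)F(f_i)$. By Lemma 9, its $B^{k_0}$ norm is at most $C(S,\Theta)N_+^{4k_0-\varsigma S}$ whenever $|f_i|_S\le\Theta$.

Take $S=S_0$ and $\Theta=3$. Then (IF) produces $f_{i+1}$ satisfying (19). It also gives, for small $h$,
$$\|f_{i+1}-f_i\|_{k_0}\le C(S,\Theta)N_+^{-S-2}\quad\text{whenever }S\ge S_0\text{ and }|f_i|_S\le\Theta.\tag{21}$$
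With $S=S_0$ and $N_0$ large, this is the second bound in (18).

For the third bound, use the inequality $\sup\|w'\|\le2l^{-1}\sup\|w\|+l\sup\|w''\|$, valid on intervals of length at least $l$. Apply it to $w=f_{i+1}-f_i$ with $l=N_+^{-4K-2}$. This closes the induction.

*Bounds in $\mathcal S$.* Suppose $\sup_i|f_i|_S$ is bounded as $h\to0$, for some $S\geq S_0$. Then (21) gives $|f_{i+1}-f_i|_{S+1}\le C_SN_{i+1}^{-1}$. So $\sup_i|f_i|_{S+1}$ is bounded as well. By induction on $S$ and Step 1 of Lemma 9, the last $f_i$ is bounded in $\mathcal S$. It is the required branch, and its domain has at most $R^{1000}\le h^{-1}$ components. ∎

## 7. Proofs of the theorems

**Proof of Theorem 1.** Fix a small $\eta\le\eta_0$ and a large $J$. In case (a), apply Proposition 11 with $\varepsilon_1=\min(\varepsilon_*,\eta)h^\kappa$. The prefactor does not depend on $J$, and $\kappa=0$ is allowed. In cases (b) and (c), apply Proposition 8.

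For every small $h$, Proposition 6 then gives a set of $\varepsilon\in[\varepsilon_1,2\varepsilon_1]$, of relative measure at least $1-\eta-O(h)$, for which (2) has an exact solution $\Psi=Uv+w$. Choose one such $\varepsilon$.

By (9), $\frac12\le\|\Psi\|_{L^2}\le2$. Also $(h^2\Delta+1)\Psi=O(h)$ in every $H^r_h$. With the norm $\|(1-\Delta)^{r/2}\cdot\|_{L^2}$ on $H^r$, the spectral theorem gives $h^r\|\Psi\|_{H^r}/\|\Psi\|_{L^2}\to1$, locally uniformly in $r\geq0$.

Since $v$ is bounded in $\mathcal S$, the function $Uv$ and all its derivatives are $O(h^\infty)$ outside $\Omega_{h^{1/2-1/J}}$. Sobolev embedding gives $\|w\|_{C^r}=O(h^{J-q_0-r-d/2})$.

So for each large $J$ there is $h_J>0$ such that, for $h\le h_J$ and $0\le r\le J/2$,
$$\tfrac14\le h^r\|\Psi\|_{H^r}\le4,\qquad\|\Psi\|_{C^{\lfloor r\rfloor}(M\setminus\Omega_{h^{1/2-1/J}})}\le h^{J/4}.$$
Arrange that $h_J\downarrow0$, and use the solution of order $J$ when $h_{J+1}<h\le h_J$. Define $u_h$ and $\lambda_h$ by (3).

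This is a beam of size $\varepsilon^{1/p}h^{s_c}$ that solves (1) exactly. In cases (a) and (b), $\varepsilon\asymp h^\kappa$. In case (c), $\varepsilon=h^{\kappa+o(1)}$. ∎

**Proof of Theorem 2.** Let $u=u_h$ be a beam of size $h^s$ that solves (1), with $\sigma=1$, up to $O(h^\infty)$. Choose a real $\varphi\in C^\infty(M)$ equal to $|y|^2/2$ near $\Gamma$. Pair the equation with $(\nabla\varphi\cdot\nabla+\frac12\Delta\varphi)u$ and take real parts. The term with $\lambda$ drops out by skew-symmetry, leaving
$$\int\operatorname{Hess}\varphi(\nabla u,\nabla\bar u)-\frac14\int(\Delta^2\varphi)|u|^2+\frac p{2(p+2)}\int(\Delta\varphi)|u|^{p+2}=O(h^\infty).$$

The Christoffel symbols in Fermi coordinates are $O(|y|)$. Hence, near $\Gamma$, we have $\operatorname{Hess}\varphi\ge-C|y|^2g$ and $\Delta\varphi=n+O(|y|^2)$. Put $\Omega=\Omega_{h^{1/2-\delta}}$ with $\delta>0$ small. The two beam properties give
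$$\int_\Omega|u|^{p+2}\le Ch^{2s-1-2\delta}.$$
By Hölder's inequality,
$$h^{s(p+2)}\lesssim\|u\|_{L^2(\Omega)}^{p+2}\le|\Omega|^{p/2}\int_\Omega|u|^{p+2}\lesssim h^{(1/2-\delta)np/2+2s-1-2\delta}.$$
Let $h\to0$ and then $\delta\to0$. This yields $sp\ge np/4-1$, that is, $s\ge s_c$. ∎

## References

1. P. Albin, H. Christianson, J. L. Marzuola, L. Thomann, *Nonlinear quasimodes near elliptic periodic geodesics*, arXiv:1103.3253.
2. L. Thomann, *The WKB method and geometric instability for nonlinear Schrödinger equations on surfaces*, Bull. Soc. Math. France 136 (2008), 167–193.
3. J. L. Marzuola, M. E. Taylor, *Higher dimensional vortex standing waves for nonlinear Schrödinger equations*, arXiv:1310.1026.
4. Z. Lin, *Whispering gallery modes for semilinear Dirichlet eigenvalue problems*, arXiv:2603.02454.
5. F. Mahmoudi, A. Malchiodi, M. Montenegro, *Solutions to the nonlinear Schrödinger equation carrying momentum along a curve*, Part I, arXiv:0708.0125; Part II, by F. Mahmoudi and A. Malchiodi, arXiv:0708.0104.
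6. A. Malchiodi, M. Montenegro, *Multidimensional boundary layers for a singularly perturbed Neumann problem*, Duke Math. J. 124 (2004).
7. S. Gomes, A. Hassell, *Semiclassical scarring on tori in KAM Hamiltonian systems*, arXiv:1811.11346.
8. V. Guillemin, *Wave-trace invariants*, Duke Math. J. 83 (1996); S. Zelditch, *Wave invariants at elliptic closed geodesics*, Geom. Funct. Anal. 7 (1997).
9. W. Craig, C. E. Wayne, *Newton's method and periodic solutions of nonlinear wave equations*, Comm. Pure Appl. Math. 46 (1993); M. Berti, P. Bolle, *Quasi-periodic solutions with Sobolev regularity of NLS on $\mathbb T^d$ with a multiplicative potential*, arXiv:1012.1427.
10. S. Agmon, *Spectral properties of Schrödinger operators and scattering theory*, Ann. Scuola Norm. Sup. Pisa (4) 2 (1975), Appendix A.
11. G. Szegő, *Orthogonal Polynomials*, 4th ed., Amer. Math. Soc., 1975, §8.91.
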